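\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\Qb{\overline{\mathbb Q}}
\def\PP{\mathcal P}\def\T{\mathcal T}\def\eps{\varepsilon}

\begin{document}

\title{Uniform Bounds for Pairs of Periodic Shots in Elliptical Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\tt Abstract.} {\it Corvaja and Zannier proved that from a given point of an elliptical billiard there are only finitely many pairs of periodic shots forming a given angle. We prove that there are at most $10^{27}$ such pairs, whatever the ellipse, the point and the angle. We also find the optimal bounds outside algebraic exceptional sets. For every non-circular table and every point there are at most $4$ pairs for all but finitely many angles. The corresponding bound is $12$ if the point also varies, and $16$ if the table varies too.}

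\section{Introduction}

Since Jacobi it has been known that a shot in an elliptical billiard determines a point on an elliptic curve, and that the shot is periodic when this point is torsion. P. Corvaja and U. Zannier \cite{CZ} combined this with relative cases of the Manin--Mumford conjecture, in the line of \cite{MZ}. Their first finiteness theorem \cite[Thm. 1.4]{CZ} says that only finitely many pairs of periodic shots from a given point form a given angle. They record a question of A. Glutsyuk, asking for estimates of the number of solutions, and they leave open how this number depends on the data.

\medskip

{\tt Goals of the paper}. We answer this question, for the theorem just quoted, in two ways. We give a numerical bound which holds for all data, and we determine the best bounds which hold outside a proper algebraic set of data.

\medskip

{\tt Links with other results}. Relative Manin--Mumford is now known over bases of any dimension, by L. K\"uhne \cite{K} for products of elliptic curves and by Z. Gao and P. Habegger \cite{GH} in general. Such theorems lead to uniform bounds on passing to fibre powers, as in \cite[Cor. 1.2]{GH}, but the constants are left unspecified. An effective proof of the Zilber--Pink conjecture for mixed Shimura varieties has just been announced (\cite{O}; see the account in \cite{DO}). We do not use it. We know of no earlier numerical bound for the billiard problem.

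\subsection{Main statements}

{\tt The setting}. Let $C$ be the ellipse $x^2+y^2/(1-c^2)=1$, where $0\le c<1$, and let $\T$ be the closed table which it bounds. A shot from $p\in\T$ is given by a unit vector, pointing inwards if $p\in C$. For $\alpha\in(0,\pi)$ we denote by $N(C,p,\alpha)$ the number of unordered pairs of periodic shots from $p$ which form an angle $\alpha$.

\begin{thm}\label{T.uniform}
If $C$ is not a circle, then for all $p\in\T$ and all $\alpha\in(0,\pi)$ we have
$$N(C,p,\alpha)\le 10^{27}.$$
If $C$ is a circle and $p$ is an interior point other than the centre, then $N(C,p,\alpha)\le 90$.
\end{thm}

The hypotheses are exactly those of \cite[Thm. 1.4]{CZ}.

From an interior point, solutions usually come in groups of four: one may reverse both shots, or reflect both in a bisector of the lines joining $p$ to the foci. Our second result counts these groups for general data.

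\begin{thm}\label{T.generic}
Consider non-circular tables, and write $p=(x_0,y_0)$.
\begin{itemize}
\item[(i)] For every $C$ and every $p$, we have $N(C,p,\alpha)\le4$ for all but finitely many $\alpha$.
\item[(ii)] For every $C$, we have $N(C,p,\alpha)\le12$ outside the zero set of a nonzero polynomial in $x_0,y_0,\cos\alpha$.
\item[(iii)] We have $N(C,p,\alpha)\le16$ outside the zero set of a nonzero polynomial in $c,x_0,y_0,\cos\alpha$.
\end{itemize}
In each case equality holds on a dense set of values of the varying data, provided in {\rm(i)} that $p$ is an interior point and not a focus.
\end{thm}

We do not determine the best constant in Theorem \ref{T.uniform}; see \S\ref{S.final}.

\medskip

{\tt About the proofs}. The proof of Theorem \ref{T.uniform} uses neither point counting nor the known finiteness. It follows the strategy of L. DeMarco, H. Krieger and H. Ye \cite{DKY}, also used by J. Poineau \cite{P}, which rests on the energy pairing of \cite{FRL} and the triangle inequality of \cite{F}: two heights with many common zeros must have close local potentials. Those papers treat the torsion points of two given elliptic curves. Here the curve varies with the shot, and the potentials are the ones studied by DeMarco, X. Wang and Ye \cite{DWY}.

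The main task is to separate the two potentials explicitly, and uniformly in all four parameters. At distance about $e^{-Q}$ from a singular fibre, the potential differs from its limit by about $l^2/Q$, for a weight $l$ depending on the place. Near a smooth fibre the difference is exponentially small. We show that the weights add up to a definite proportion of the height of the data. So the mismatch of singular fibres, which in \cite{CZ} excludes isogenies, can be measured. A few symmetric configurations need more; for two of them we use a $2$-adic observation of M. Stoll \cite{St}.

The upper bounds in Theorem \ref{T.generic} come from relative Manin--Mumford, once we have shown that distinct moving caustics give independent sections. Their optimality comes from the behaviour of the rotation number near the focal trajectories.

\section{Preliminaries and auxiliary results}

\subsection{Shots from a point and the Legendre curve}\label{SS.shots}
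Let $E_\lambda$ be the curve $y^2=x(x-1)(x-\lambda)$. For $a\ne0,1$ let $P_a(\lambda)\in E_\lambda$ be a point with abscissa $a$, and put
$$\PP_a=\{\lambda\ne0,1,a:\ P_a(\lambda)\text{ is torsion}\}.$$

Let $0<c<1$ and $a=1/c^2$. The segments of a trajectory are tangent to a caustic $x^2/\lambda+y^2/(\lambda-1)=c^2$, with $0\le\lambda<a$, which degenerates for $\lambda=0,1$. We recall the following from \cite[\S2 and Appendix]{CZ}. For $\lambda\ne0,1$ the trajectory is periodic if and only if $\lambda\in\PP_a$. This is equivalent to the rationality of
\begin{equation}\label{E.rot}
r(a,\lambda)=\frac{I_a(\lambda)}{I_{\max(1,\lambda)}(\lambda)},\qquad I_u(\lambda)=\int_u^\infty\frac{dx}{\sqrt{x(x-1)(x-\lambda)}}.
\end{equation}
For $0<\lambda<a$, $\lambda\neq1$, the function $r$ is real-analytic and $\partial r/\partial\lambda\ne0$. The only periodic trajectory through a focus is the major axis. So $N=0$ at a focus, and we assume from now on that $p$ is not one.

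The line through $p$ with unit direction $(v_1,v_2)$ has caustic $\lambda=v_1^2+a(x_0v_2-y_0v_1)^2$. The eigenvalues $m\le M$ of this quadratic form satisfy $mM=ax_0^2$ and $(1-m)(1-M)=-ay_0^2$. Hence $0\le m\le1\le M$ and $m\ne M$. Measure the angle $\theta$ of a shot from an eigenvector for $m$, and put
$$t=e^{2i\theta},\qquad \rho=e^{2i\alpha}\ne1,\qquad A=(m+M)/2,\qquad b=(m-M)/4.$$
The shots at angles $\theta$ and $\theta+\alpha$ have caustics
\begin{equation}\label{E.fg}
f(t)=A+b(t+t^{-1}),\qquad g(t)=f(\rho t).
\end{equation}
Each $t$ accounts for at most two pairs of shots. The involution $\iota(t)=1/(\rho t)$ exchanges $f$ and $g$. We have the identity
\begin{equation}\label{E.conic}
f^2+g^2=\kappa fg+\kappa_1(f+g)+\kappa_2,
\end{equation}
where $\kappa=\rho+\rho^{-1}$, $\kappa_1=(2-\kappa)A$ and $\kappa_2=(4-\kappa^2)b^2-(2-\kappa)A^2$. If $\rho\ne-1$, the functions $fg$, $f+g$, $1$ have distinct degrees in $t$, so they are linearly independent. If $\rho=-1$ then $f+g=2A$.

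\begin{lem}\label{L.cases}
One of the following holds.
\begin{itemize}
\item[(I)] For each $j\in\{0,1\}$ there is $t\in\C^*$ with $f(t)=j$ and $g(t)\notin\{0,1\}$.
\item[(II)] There is $t\in\C^*$ at which $f$ has a double zero and $g-1$ has a simple zero.
\item[(III)] $f+g=2$.
\item[(IV)] $f+g=1$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $m=0$ and $f(\rho)=1$. If $\rho\ne-1$ we have (II) with $t=1$, and if $\rho=-1$ we have (IV). We now exclude this situation.

The zeros $t_1^{\pm1}$ of $f-1$ lie on the unit circle. If $m>0$, the zeros of $f$ are positive reals different from $1$, and either of them satisfies (I) for $j=0$. If $m=0$, then $t=1$ does so.

Next, $g(t_1^{\pm1})=0$ would force $m=0$ and $\rho t_1^{\pm1}=1$, whence $f(\rho)=1$. So (I) holds also for $j=1$, unless multiplication by $\rho$ preserves $\{t_1,t_1^{-1}\}$. In that case $\rho=-1$, $t_1=\pm i$ and $A=1$, which is (III).
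\end{proof}

\subsection{Heights and energies}
Let $v$ run over the places of a number field $K$ containing all the algebraic numbers under consideration. The absolute value $|\cdot|=|\cdot|_v$ on $\C_v$ extends a standard one on $\Q$. {\it All sums over places carry the weights $[K_v:\Q_v]/[K:\Q]$.} Thus the Weil height is $h(x)=\sum_v\log^+|x|$. We put $\eps=1$ at archimedean places and $\eps=0$ at the others, so that $\sum_v\eps=1$.

We use standard potential theory on $\C$ and on the Berkovich affine line \cite{BR,FRL}. Consider real linear combinations of compactly supported probability measures with continuous logarithmic potential, and put $(\mu,\mu')=-\iint\log|x-y|\,d\mu\,d\mu'$. This form is positive semidefinite on measures of total mass zero \cite[\S\S2, 4]{FRL}. We need two kinds of measures.

The first is $\delta_{x,r}$. It is the uniform measure on the circle with centre $x$ and radius $r$ if $\eps=1$, and the Dirac mass at the corresponding Berkovich point if $\eps=0$. Its potential is $\log\max(|t-x|,r)$. Hence $(\delta_{x,r},\delta_{x,r})=-\log r$ and $(\delta_{x,r},\delta_{y,s})\le-\log|x-y|$.

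For the second, let $\Pi_1,\Pi_2\in K[t]$ be coprime, with $\Pi_1$ monic of degree $d>\deg\Pi_2$. Then $U_v=d^{-1}\log\max(|\Pi_1|,|\Pi_2|)$ is the potential of a probability measure $\nu_v$, equal to $\delta_{0,1}$ for almost all $v$. We have
$$-(\nu_v,\nu_v)\ge\frac1d\int\log|\Pi_1|\,d\nu_v=\frac1d\sum_{\Pi_1(x)=0}U_v(x)=\frac1{d^2}\log|\mathrm{Res}(\Pi_1,\Pi_2)|.$$
So the product formula gives
\begin{equation}\label{E.self}
\sum_v(\nu_v,\nu_v)\le0.
\end{equation}

\subsection{The potential of the billiard section}
In this subsection and the next two, $a\ne0,1$ is any algebraic number, and
$$H=6h(a)+9.$$
Duplication on $E_\lambda$ acts on the abscissa $X/Z$ through
$$F_\lambda(X,Z)=(F_1,F_2)=\big((X^2-\lambda Z^2)^2,\ 4XZ(X-Z)(X-\lambda Z)\big).$$
Let $\|\cdot\|$ be the maximum norm. For $\lambda\in\C_v\setminus\{0,1\}$ put $\delta=\min(1,|\lambda|)\min(1,|1-\lambda|)$. Then
\begin{equation}\label{E.F}
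(6^{-\eps}|2|\delta)^2\,\|\mathbf x\|^4\le\|F_\lambda(\mathbf x)\|\le16^\eps\max(1,|\lambda|)^2\,\|\mathbf x\|^4.
\end{equation}
The upper bound is clear. For the lower one, assume $\|F_\lambda(X,Z)\|=1$. We have $F_1-F_2=Y_1^2$ and $F_1-\lambda F_2=Y_2^2$, where $Y_1=X^2-2XZ+\lambda Z^2$ and $Y_2=X^2-2\lambda XZ+\lambda Z^2$. From $(\lambda-1)(X^2+\lambda Z^2)=\lambda Y_1-Y_2$ we get $|X^2+\lambda Z^2|\le5^\eps/\min(1,|1-\lambda|)$. Since $|X^2-\lambda Z^2|\le1$, both $|2X^2|$ and $|2\lambda Z^2|$ are at most $6^\eps/\min(1,|1-\lambda|)$, as required.

Following \cite{DWY}, we put
$$G_{n,v}(\lambda)=2\cdot4^{-n}\log\|F_\lambda^n(a,1)\|,\qquad G_v=\lim_{n\to\infty}G_{n,v}.$$
We also put $B_v(\lambda)=40000^\eps\,|4|^{-1}\max(1,|\lambda|)^2\delta^{-2}$. By \eqref{E.F},
\begin{equation}\label{E.tail}
|G_{n,v}(\lambda)-G_{k,v}(\lambda)|\le\tfrac23\,4^{-k}\log B_v(\lambda)\qquad(n\ge k),
\end{equation}
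so the convergence is uniform where $B_v$ is bounded. For algebraic $\lambda\neq0,1$ we have
\begin{equation}\label{E.sums}
\sum_v\log B_v(\lambda)\le6h(\lambda)+12,\qquad\text{and}\qquad \sum_vG_v(\lambda)=0\ \text{ if }\lambda\in\PP_a.
\end{equation}
The second formula holds because $\sum_vG_{n,v}(\lambda)$ is $2\cdot4^{-n}$ times the height of the abscissa of $2^nP_a(\lambda)$.

The substitution $(X,Z)\mapsto(Z-X,Z)$ conjugates $F_\lambda$ to $-F_{1-\lambda}$. Hence $G_v(\lambda)$ and the condition $\lambda\in\PP_a$ are unchanged under $(a,\lambda)\mapsto(1-a,1-\lambda)$.

\begin{lem}\label{L.cont}
Let $B=B_v(\lambda)$ and $|\lambda'-\lambda|<B^{-k-1}$. Then $|G_{n,v}(\lambda')-G_v(\lambda)|\le2\cdot4^{-k}\log B$ for all $n\ge k$.
\end{lem}

\begin{proof}
Suppose that $\|\mathbf x'-\mathbf x\|\le\eta\|\mathbf x\|$ and $|\lambda'-\lambda|\le\eta\le1$. Each $F_i$ has total degree at most $6$ in $X,Z,\lambda$, and the moduli of its integer coefficients add up to at most $16$. Therefore
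$$\|F_{\lambda'}(\mathbf x')-F_\lambda(\mathbf x)\|\le(16\cdot63)^\eps\max(1,|\lambda|)^2\eta\|\mathbf x\|^4\le B\eta\|F_\lambda(\mathbf x)\|.$$
So after $k$ iterations from $(a,1)$ the relative error is less than $1/B$. This gives $|G_{k,v}(\lambda')-G_{k,v}(\lambda)|\le4^{-k}\eps\le\frac23\,4^{-k}\log B$. On passing from $\lambda$ to $\lambda'$, the numbers $|\lambda|$ and $|1-\lambda|$ change by at most a factor $2^\eps$. Hence \eqref{E.F} yields \eqref{E.tail} at $\lambda'$ with the same $B$. Now add the three errors.
\end{proof}

The next lemma is an explicit case of Silverman's bounded height theorem.

\begin{lem}\label{L.height}
Every algebraic $\lambda\in\PP_a$ satisfies $h(\lambda)\le H$.
\end{lem}

\begin{proof}
Let $x$ have the largest height among the finitely many abscissas of the points $2^nP_a(\lambda)$. Summing \eqref{E.F} over $v$ gives $h(x)\ge4h(x)-2(h(\lambda)+h(1-\lambda)+\log6)$. Thus $h(x)\le\frac43h(\lambda)+\frac23\log12$.

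Write $\lambda=a+a(a-1)y$, so $y\neq0$. The abscissa $x_1$ of $2P_a(\lambda)$ satisfies $y+y^{-1}=2-4x_1$. Hence $2h(y)\le h(x_1)+\log6$, and
$$h(\lambda)\le2h(a)+h(y)+\log3\le2h(a)+\tfrac23h(\lambda)+\tfrac13\log12+\tfrac12\log6+\log3.$$
This gives $h(\lambda)\le6h(a)+8.5$.
\end{proof}

\subsection{The potential near a singular fibre}
Put $J(u)=-(1-u)^2/(4u)$, and define $\ell:\C_v\to\R$ by $\ell(J(u))=\big|\log|u|\big|$. Explicitly,
$$\ell(z)=\log^+|4z|\quad(\eps=0),\qquad \cosh\ell(z)=|z|+|1-z|\quad(\eps=1).$$
So $\ell(z)\le\log^+|z|+\eps\log6$ at all places, and $\ell(z)\ge\log^+|z|$ if $v\nmid2$. The {\it weights} of the fibres at $0$ and $1$ are
$$l_{0,v}=\ell\Big(\frac1a\Big),\qquad l_{1,v}=\ell\Big(\frac1{1-a}\Big),\qquad\text{and we put }\ \Lambda_j=\sum_vl_{j,v}.$$
Since $\tanh x\ge x/(1+x)$ for $x\geq0$, we have
\begin{equation}\label{E.cosh}
|x^2-y^2|\le2(1+\max(x,y))\,|\log\cosh x-\log\cosh y|\qquad(x,y\ge0).
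\end{equation}

Expansions of the following type go back to Silverman \cite{Si2}. We need one which is uniform in $a$ and $v$.

\begin{lem}\label{L.cusp}
Let $j\in\{0,1\}$, $l=l_{j,v}$ and $Q=\log|16/(\lambda-j)|$. If $Q>l+20\eps$, then
$$\Big|G_v(\lambda)-2\log|a-j|-\frac{l^2}Q\Big|\le400\,\eps\,e^{l-Q}.$$
\end{lem}

\begin{proof}
By symmetry we take $j=0$. Put $\xi=e^{l-Q}$. In this proof $O(x)$ denotes a number of modulus at most $x$. There is a small $q\in\C_v$ with
$$\lambda=16q\prod_{n\ge1}\Big(\frac{1+q^{2n}}{1+q^{2n-1}}\Big)^8,\qquad Q':=-\log|q|=Q+O(10\eps\xi).$$
This follows by inverting a series in $q+q^2\Z[[q]]$ if $\eps=0$, and from Rouch\'e's theorem if $\eps=1$. We use the uniformisation by $\C_v^*/q^{2\Z}$ (see \cite[Ch. V]{Si}). Put
$$\Theta(u)=\prod_{n\text{ odd}}(1-q^nu)(1-q^n/u),\qquad \Xi(u)=\prod_{n\text{ even}}(1-q^nu)(1-q^n/u),$$
with $n>0$ in both products, and
$$W(u)=\frac{\Theta(u)\,\Xi(-1)}{\Theta(-1)\,\Xi(u)},\qquad x(u)=\frac{W(u)^2}{J(u)}.$$
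Then $x$ is an even elliptic function of order two, with values $\infty,1,0,\lambda$ at $1,-1,q,-q$. So it is the abscissa on $E_\lambda$. Comparing divisors and values at $u=1$, we find
$$\Theta(u^2)\Theta(1)^3/\Theta(u)^4=1-\lambda/x(u)^2.$$

The function $k(u)=(\log|u|)^2/(2Q')-2\log|\Theta(u)/\Theta(1)|$ is invariant under $u\mapsto1/u$ and $u\mapsto q^2u$. Consider $\log|X|+k(u)$ as a function of $(X,Z)$, where $X/Z=x(u)$, extended by continuity to $X=0$. It differs from $\log\|(X,Z)\|$ by a bounded function. By the last identity, composition with $F_\lambda$ multiplies it by $4$. So it equals $\lim4^{-n}\log\|F_\lambda^n(X,Z)\|$. Choose $u$ with $x(u)=a$ and $|q|\le|u|\le1$. We obtain
\begin{equation}\label{E.Tate}
G_v(\lambda)=2\log|a|+\frac{l'^2}{Q'}-4\log\Big|\frac{\Theta(u)}{\Theta(1)}\Big|,\qquad l':=-\log|u|=\ell\big(W(u)^2/a\big).
\end{equation}

If $\eps=0$ then $|W(u)|\le1$, so $l'\le l<Q$. Thus $|q/u|<1$ and $|W(u)|=|\Theta(u)|=|\Theta(1)|=1$. Hence $l'=l$ and the lemma follows.

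If $\eps=1$, both $W(u)$ and $\Theta(u)/\Theta(1)$ have the form $(1-q/u)(1+O(5|q|))$. So $|W(u)|^2\le5$. As $1/|a|\le\cosh l$, we get $\cosh l'\le11\cosh l$, whence $l'\le l+\log22$ and $|q/u|\le23\xi$. Both quantities are therefore $1+O(29\xi)$. It follows that $\cosh l'=(1+O(120\xi))\cosh l$, and \eqref{E.cosh} gives $|l'^2-l^2|\le242Q\xi$. In \eqref{E.Tate}, replacing $Q'$ by $Q$ costs at most $10\xi$, replacing $l'$ by $l$ costs at most $242\xi$, and the last term is $O(120\xi)$.
\end{proof}

\begin{lem}\label{L.weights}
We have $H/25\le\Lambda_0+\Lambda_1\le H/2$. Moreover, with $w=1-1/a$,
$$|l_{0,v}^2-l_{1,v}^2|\le4(\eps+l_{0,v}+l_{1,v})\,\big|\log|w|\big|.$$
\end{lem}

\begin{proof}
First, $\Lambda_0+\Lambda_1\le h(a)+h(1-a)+2\log6\le H/2$. For the lower bound put $z=4/(a(1-a))=4/a+4/(1-a)$. If $\eps=0$ then $\log|z|\le l_{0,v}+l_{1,v}$. If $\eps=1$ then
\begin{equation}\label{E.archl}
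\cosh l_{0,v}=\frac{1+|1-a|}{|a|},\qquad\cosh l_{1,v}=\frac{1+|a|}{|1-a|},
\end{equation}
so $e^{l_{0,v}+l_{1,v}}\ge4|a(1-a)|^{-1/2}$. At every place, then, $\log|z|\le2(l_{0,v}+l_{1,v})-\eps\log4$. The product formula gives $\Lambda_0+\Lambda_1\ge\log2$.

At a place above $2$, at most one of $|a|,|1-a|$ is less than $1$. Hence $h(a)+h(1-a)\le\Lambda_0+\Lambda_1+\log4$. So $2h(a)\le\Lambda_0+\Lambda_1+\log8\le4(\Lambda_0+\Lambda_1)$. Since $9<13\log2$, we get $H\le25(\Lambda_0+\Lambda_1)$.

For the last assertion, if $\eps=0$ then $|l_{0,v}-l_{1,v}|\le|\log|w||$. If $\eps=1$, then \eqref{E.archl} gives $|\log\cosh l_{0,v}-\log\cosh l_{1,v}|\le2|\log|w||$, and we apply \eqref{E.cosh}.
\end{proof}

\subsection{The places above $2$}

\begin{lem}\label{L.two}
Let $\lambda,\lambda'\in\PP_a$ be algebraic. If $\lambda+\lambda'=2$, then $\Lambda_0\ge H/19$. If $\lambda+\lambda'=1$ and $w^8\ne1$, then $h(w)\ge H/120$.
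\end{lem}

\begin{proof}
Let $v\mid2$. We start as in \cite{St}. If $|x|>\max(1,|\lambda|)$, duplication multiplies $|x|$ by $4$, so $x$ is not the abscissa of a torsion point. Applying this to $2P_a(\lambda)$ gives
\begin{equation}\label{E.two}
|a^2-\lambda|^2\le\tfrac14\,|a|\,|a-1|\,|a-\lambda|\max(1,|\lambda|).
\end{equation}

Suppose that $\lambda+\lambda'=2$. If $|a|<1$, then \eqref{E.two} gives first $|\lambda|<1$ and then $|\lambda-a^2|<1/2$. The same holds for $\lambda'$, so $|\lambda+\lambda'|<|2|$, which is absurd. Thus $|a|\ge1$ at all $v\mid2$, and so $\Lambda_0\ge h(a)$. Write $1/a=J(u)$. Then $(u-u^{-1})^2=16(1-a)/a^2\ne0$, so $|u-u^{-1}|\le1/4$ at all $v\mid2$. At the other places $\log|u-u^{-1}|\le l_{0,v}+\eps\log2$. The product formula gives $\Lambda_0\ge\log2$. Hence $H\le19\Lambda_0$.

Suppose that $\lambda+\lambda'=1$. Then $\lambda\in\PP_{1-a}$, so \eqref{E.two} also holds with $1-a$ in place of $a$. Let $v\mid2$, put $s=\max(1,|a|)$, and assume $s^3<2$. We get first $|\lambda|\le s^2$, and then that $|a^2-\lambda|$ and $|(1-a)^2-\lambda|$ are at most $s^3/2<1$. This contradicts $|2a-1|=1$. Hence $|w-1|\le2^{-1/3}$ at all $v\mid2$, and squaring three times gives $|w^8-1|\le2^{-7/3}$. The product formula for $w^8-1$ yields $8h(w)+\log2\ge\frac73\log2$, that is, $h(w)\ge\frac16\log2$. Finally $H\le6h(w)+6\log2+9\le120h(w)$.
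\end{proof}

\subsection{Auxiliary results}
The following case of relative Manin--Mumford is used only for Theorem \ref{T.generic}.

\begin{thm}[{\cite[Thm. 1.1]{GH}; see also \cite{K}}]\label{T.RMM}
Let $Y$ be an irreducible complex variety, and let $P_1,\dots,P_n$ be sections of elliptic schemes $E_1,\dots,E_n$ over $Y$, with $n>\dim Y$. Suppose that the points where all the $P_j$ are torsion are Zariski dense. Then, over an algebraic closure of $\C(Y)$, there are an index $i$ and homomorphisms $\phi_j:E_j\to E_i$, not all zero, with $\sum_j\phi_j(P_j)=0$.
\end{thm}

The next theorem, of F. Beukers and C. Smyth, is used only for circles.

\begin{thm}[\cite{BS}]\label{T.BS}
A complex Laurent polynomial in two variables, whose Newton polygon has area $V>0$, either vanishes on a torsion translate of a one-dimensional subtorus, or vanishes at no more than $22V$ pairs of roots of unity.
\end{thm}

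\section{Proof of Theorem \ref{T.uniform}}

\subsection{The elliptic case}
Put $N_0=4\cdot10^{26}$. We shall prove the following algebraic statement.

\begin{prop}\label{P.main}
Let $a,A,b,\rho\in\Qb$, with $a\ne0,1$ and $b\rho\ne0$. Suppose that the functions \eqref{E.fg} satisfy one of {\rm(I)--(IV)}, and in case {\rm(IV)} that $(1-1/a)^8\ne1$. Then fewer than $N_0+2$ numbers $t\in\Qb^*$ satisfy $f(t),g(t)\in\PP_a$.
\end{prop}

The same statement then holds over $\C$. Indeed, the conditions defining a given counterexample are finitely many polynomial equations and inequations over $\Q$, torsion being expressed by division polynomials. By the Nullstellensatz they would have an algebraic solution.

For a billiard, Lemma \ref{L.cases} applies and $0<1-1/a<1$. At most $8$ values of $t$ have $f(t)$ or $g(t)$ in $\{0,1\}$. So $N(C,p,\alpha)\le2(N_0+10)<10^{27}$, as asserted.

\begin{proof}[Proof of Proposition \ref{P.main}]
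Suppose that there are $N_0+2$ solutions. In all four cases $\rho\ne1$. If $\rho=-1$, case (II) cannot occur, and the other conditions depend only on $f+g=2A$. We then replace $b$ by $1$, which lowers the number of solutions by at most two. In any case we can fix a set $\mathcal F$ of exactly $N_0$ solutions.

\medskip

{\tt Step 1: heights of the data}. We claim that
\begin{equation}\label{E.data}
h(1:A:b)\le32H,\qquad\text{and}\qquad h(g(t))\le13H\ \text{ whenever }f(t)\in\{0,1\}.
\end{equation}
For $\rho=-1$ this is immediate from Lemma \ref{L.height}. Otherwise, a nontrivial linear combination of $fg$, $f+g$, $1$ has at most four zeros. So three suitable points of $\mathcal F$ determine $\kappa,\kappa_1,\kappa_2$ through \eqref{E.conic}. By Cramer's rule and Lemma \ref{L.height},
$$H_1:=h(1:\kappa:\kappa_1:\kappa_2)\le12H+\log48.$$
The formulae
$$A=\frac{\kappa_1}{2-\kappa},\qquad b^2=\frac{(2-\kappa)\kappa_2+\kappa_1^2}{(2-\kappa)^2(2+\kappa)}$$
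give $h(A)+h(b)\le\frac52(H_1+\log3)\le32H$. If $f(t)\in\{0,1\}$, then \eqref{E.conic} is a monic quadratic equation for $g(t)$, which gives $h(g(t))\le H_1+\log4\le13H$. This proves the claim.

For $\varphi=f$ put $\gamma=bt$, and for $\varphi=g$ put $\gamma=b\rho t$. With $\beta=\gamma-b^2/\gamma$ we have
\begin{equation}\label{E.expand}
\varphi(t(1+z))-\varphi(t)=\frac{z(\beta+\gamma z)}{1+z},\qquad\beta^2=(\varphi(t)-A)^2-4b^2.
\end{equation}
The numbers $\gamma$ and $b^2/\gamma$ have sum $\varphi(t)-A$ and product $b^2$. So their absolute values are at most $e^{T_v(t)}$, where
$$T_v(t)=\log\max(1,|A|,|b|,|f(t)|,|g(t)|)+\eps\log3.$$
In particular the difference in \eqref{E.expand} has absolute value at most $3^\eps e^{T_v(t)}|z|$ when $|z|<2^{-\eps}$.

\medskip

{\tt Step 2: the two potentials are close}. Let $n\ge50$ and $D=4^n/2$, and write $F_\lambda^n(a,1)=(X_n(\lambda),Z_n(\lambda))$. By induction, $X_n$ is monic of degree $D$ and $\deg Z_n<D$. These polynomials are coprime, by \eqref{E.F} and because $X_n(0)=a^{4^n}$ and $X_n(1)-Z_n(1)=(a-1)^{4^n}$.

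Thus \eqref{E.self} applies to $\Pi_1=(t/b)^DX_n(f(t))$ and $\Pi_2=(t/b)^DZ_n(f(t))$, and likewise with $g,b\rho$ in place of $f,b$. We obtain measures $\nu_v$ and $\nu_v'$ with potentials
$$U_v(t)=\tfrac12\big(G_{n,v}(f(t))+\log|t/b|\big),\qquad U_v'(t)=\tfrac12\big(G_{n,v}(g(t))+\log|t/(b\rho)|\big).$$

For $t\in\mathcal F$ put
$$R_v(t)=51\log B_v(f(t))+51\log B_v(g(t))+T_v(t)+\eps\log3.$$
By \eqref{E.sums}, \eqref{E.data} and Lemma \ref{L.height}, and since $H\ge9$,
$$\sum_vR_v(t)\le102(6H+12)+34H+2\log3\le784H.$$
Let $\sigma_v$ be the average over $t\in\mathcal F$ of the measures $\delta_{t,r}$ with $r=|t|e^{-R_v(t)}$. The product formula, applied to the elements of $\mathcal F$ and to their differences, gives
$$\sum_v(\sigma_v,\sigma_v)\le784H/N_0.$$
By Step 1, Lemma \ref{L.cont} with $k=50$ applies throughout the open disc with centre $t$ and radius $r$. Hence
$$2\int U_v\,d\delta_{t,r}\le G_v(f(t))+\log|t/b|+2\cdot4^{-50}\log B_v(f(t)).$$
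By \eqref{E.sums} we get $2\sum_v\int U_v\,d\sigma_v\le16\cdot4^{-50}H\le16H/N_0$. Together with \eqref{E.self}, these bounds give
$$\sum_v(\nu_v-\sigma_v,\nu_v-\sigma_v)\le800H/N_0.$$
The same holds for $\nu_v'$. By the triangle inequality,
\begin{equation}\label{E.energy}
\sum_v(\nu_v-\nu_v',\nu_v-\nu_v')\le3200H/N_0.
\end{equation}

We turn this into a statement about values of
$$\psi_{n,v}=G_{n,v}\circ f-G_{n,v}\circ g=2(U_v-U_v')-\log|\rho|.$$
The involution $\iota$ changes the sign of $\psi_{n,v}$ and preserves $\delta_{0,|\rho|^{-1/2}}$. So $\psi_{n,v}$ has integral zero against this measure. Let $t_0\in\Qb^*$, let $S$ be a finite set of places, and for $v\in S$ let $L_v>0$ with $e^{L_v}\in|\C_v^*|$. Put
$$r_v=|t_0|e^{-L_v},\qquad \eta_v=\delta_{t_0,r_v}-\delta_{0,|\rho|^{-1/2}}.$$
Then
$$\int\psi_{n,v}\,d\delta_{t_0,r_v}=-2(\nu_v-\nu_v',\eta_v),\qquad(\eta_v,\eta_v)\le L_v+\tfrac12\big|\log|\rho t_0^2|\big|+\eps\log4.$$
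The integral on the left is a value of $\psi_{n,v}$ at a point of $\C_v$ with $|t-t_0|=r_v$. This follows from continuity if $\eps=1$; if $\eps=0$, any point outside finitely many residue classes will do. So \eqref{E.energy} and the Cauchy--Schwarz inequality give
\begin{equation}\label{E.close}
\sum_{v\in S}\ \inf_{|z|=e^{-L_v}}|\psi_{n,v}(t_0(1+z))|\le2\Big(\frac{3200H}{N_0}\Big)^{1/2}\Big(\sum_{v\in S}L_v+h(\rho t_0^2)+\log4\Big)^{1/2}.
\end{equation}

\medskip

{\tt Step 3: two circles around a singular fibre}. We choose $t_0$ as follows.

In case (I), Lemma \ref{L.weights} gives $j$ with $\Lambda_j\ge H/50$, and we take $f(t_0)=j$, $g(t_0)\notin\{0,1\}$. In case (II) we take the given point. In cases (III) and (IV) we take a zero of $f$, so that $g(t_0)=2$ and $g(t_0)=1$ respectively. By \eqref{E.data} we have $\sum_vT_v(t_0)\le45H+\log3$. This also bounds the height of $\rho t_0^2=(b\rho t_0)/(b/t_0)$.

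Call $\varphi\in\{f,g\}$ {\it singular} if $\varphi(t_0)=j\in\{0,1\}$; thus $f$ is always singular. For singular $\varphi$, let $\beta_\varphi z^\mu$ be the leading term of \eqref{E.expand} at $t_0$. Either $\mu=1$ and $\beta_\varphi=\beta$, or $\mu=2$ and $\beta_\varphi=\pm b$. In both cases $h(\beta_\varphi)\le32H+\log3$. We put
$$c_v(\varphi)=2\log|a-j|,\qquad\omega_v(\varphi)=l_{j,v}^2/\mu.$$
If $g$ is not singular we put $c_v(g)=G_v(g(t_0))$ and $\omega_v(g)=0$. Let
$$D_v=T_v(t_0)+l_{0,v}+l_{1,v}+\big|\log|16|\big|+2\eps+\sum_{\varphi\text{ singular}}\big|\log|\beta_\varphi|\big|,$$
and let $S$ be the finite set of places with $D_v>0$. We have $\sum_vD_v\le173.5H+13.1\le175H$. If $g$ is not singular, we also have $\sum_v\log B_v(g(t_0))\le80H$. So we can choose the $L_v$, for $v\in S$, such that
$$L_v>20D_v+30\log B_v(g(t_0)),\qquad\sum_{v\in S}L_v\le6000H,$$
where the term with $B_v$ is omitted if $g$ is singular.

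Let $L$ be $L_v$ or $2L_v$, let $|z|=e^{-L}$, and put $t=t_0(1+z)$. Suppose that $\varphi$ is singular. By \eqref{E.expand}, the number $Q=\log|16/(\varphi(t)-j)|$ satisfies $|Q-\mu L|\le D_v$. Hence $Q>19D_v\ge l_{j,v}+90\eps$, and Lemma \ref{L.cusp} gives
$$\Big|G_v(\varphi(t))-c_v(\varphi)-\frac{\omega_v(\varphi)}L\Big|\le\frac{\omega_v(\varphi)}{19L}+10^{-30}\eps.$$
If $\varphi=g$ is not singular, Lemma \ref{L.cont} bounds the left side by $2\cdot4^{-29}\log B_v(g(t_0))$. These last terms have sum less than $10^{-15}H$.

Now apply \eqref{E.close}, first with the $L_v$ and then with the $2L_v$. Both times the right side is at most
$$2\,(3200H/N_0)^{1/2}(12100H)^{1/2}<6.3\cdot10^{-10}H.$$
We let $n\to\infty$; the convergence is uniform on our finitely many circles. Put
$$c_v=c_v(f)-c_v(g),\qquad d_v=\omega_v(f)-\omega_v(g),\qquad\Omega=\sum_{v\in S}\frac{\omega_v(f)+\omega_v(g)}{L_v},$$
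and $\Delta=7\cdot10^{-10}H$. We obtain
$$\sum_{v\in S}\Big|c_v+\frac{d_v}{L_v}\Big|\le\Delta+\frac\Omega{19},\qquad\sum_{v\in S}\Big|c_v+\frac{d_v}{2L_v}\Big|\le\Delta+\frac\Omega{38}.$$
Taking linear combinations, we find
\begin{equation}\label{E.final}
\sum_{v\in S}|c_v|\le3\Delta+\frac{2\Omega}{19},\qquad\sum_{v\in S}\frac{|d_v|}{L_v}\le4\Delta+\frac{3\Omega}{19}.
\end{equation}

\medskip

{\tt Step 4: the contradiction}. In cases (I), (II) and (III) we have
\begin{equation}\label{E.mismatch}
\omega_v(f)+\omega_v(g)\le L_v|c_v|+3|d_v|\qquad(v\in S).
\end{equation}
In cases (I) and (III) this holds because $\omega_v(g)=0$. In case (II) we have $c_v=-2\log|w|$ and $d_v=\frac12l_{0,v}^2-l_{1,v}^2$. Then $\omega_v(f)+\omega_v(g)=2(l_{0,v}^2-l_{1,v}^2)-3d_v$, and \eqref{E.mismatch} follows from the last assertion of Lemma \ref{L.weights}.

From \eqref{E.final} and \eqref{E.mismatch} we get $\Omega\le15\Delta+\frac{11}{19}\Omega$, so
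$$\Omega\le36\Delta<2.6\cdot10^{-8}H.$$
On the other hand, one of $f(t_0),g(t_0)$ is an index $j$ with $\Lambda_j\ge H/50$. This holds by our choice in case (I), by Lemma \ref{L.weights} in case (II), and by Lemma \ref{L.two} in case (III). The weights vanish outside $S$, so by Cauchy--Schwarz
$$\Omega\ge\sum_{v\in S}\frac{l_{j,v}^2}{2L_v}\ge\frac{\Lambda_j^2}{12000H}>3.3\cdot10^{-8}H.$$
This is a contradiction.

In case (IV) we again have $c_v=-2\log|w|$, and $|w|=1$ outside $S$. By Lemma \ref{L.two},
$$\sum_{v\in S}|c_v|=4h(w)\ge H/30.$$
But $L_v\ge20l_{j,v}$ for $j=0,1$, so $\Omega\le(\Lambda_0+\Lambda_1)/20\le H/40$. This contradicts the first inequality in \eqref{E.final}.
\end{proof}

\subsection{The circular case}
Let $p$ be at distance $R\in(0,1)$ from the centre of the unit circle, and measure $\theta$ from the radius through $p$. The squared distance from the centre to the line of the shot is $R^2\sin^2\theta$. This has the form \eqref{E.fg}, with $m=0$ and $M=R^2$. The shot is periodic if and only if this number equals $(2+\xi+\xi^{-1})/4$ for a root of unity $\xi$.

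Suppose that $\alpha\ne\pi/2$. Then $t\mapsto(f(t),g(t))$ is a bijection from the unit circle to the real points of the conic \eqref{E.conic}. Substitute $f=(2+\xi+\xi^{-1})/4$ and $g=(2+\eta+\eta^{-1})/4$ in \eqref{E.conic}. We get a Laurent polynomial whose Newton polygon has area $8$.

Any torsion translate of a one-dimensional subtorus contains a torsion point with $\xi=1$ or $\eta=1$. Such a zero would give a real point of the conic with a coordinate equal to $1>R^2$, which is impossible. By Theorem \ref{T.BS} there are at most $176$ torsion zeros. Each solution $t$ gives four of them, except $t=1$ and $t=1/\rho$, which give two. So there are at most $45$ solutions $t$, and $N\le90$.

If $\alpha=\pi/2$ we use the line $f+g=R^2$ instead, and the area is $2$. The same argument gives at most $44$ torsion zeros, hence at most $12$ points $(f,g)$. Each comes from at most two values of $t$, so $N\le48$. \qed

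\section{Proof of Theorem \ref{T.generic}}

\subsection{Relations between two billiard sections}

\begin{lem}\label{L.pair}
Let $a\in\C\setminus\{0,1\}$, and let $\lambda,\lambda'$ be non-constant functions on an irreducible curve. The sections $P_a(\lambda)$ and $P_a(\lambda')$ are not torsion. If they satisfy a relation as in Theorem \ref{T.RMM}, then $\lambda'$ is the image of $\lambda$ under a homography which permutes $0,1,\infty$ and fixes $a$.
\end{lem}

\begin{proof}
We use the method of Fuchs and Manin (compare the last remark of \cite{CZ}). The operator $\Gamma=\lambda(1-\lambda)\partial_\lambda^2+(1-2\lambda)\partial_\lambda-\frac14$ kills the periods of $E_\lambda$, and $\Gamma(1/y)=\frac12\partial_x\big(y/(x-\lambda)^2\big)$. So an elliptic logarithm $z$ of $P_a(\lambda)$ satisfies $\Gamma z=\mathrm{const}\cdot(a-\lambda)^{-3/2}$, with a nonzero constant. In particular the section is not torsion.

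Let $\omega,\tau\omega$ be a basis of periods, so that $\lambda=\lambda(\tau)$ is the modular function, and view $\zeta=z/\omega$ as a function of $\tau$. We have
$$\Gamma z=\lambda(1-\lambda)\,\omega\Big(\frac{d\tau}{d\lambda}\Big)^2\zeta''(\tau),\qquad\frac{d\tau}{d\lambda}=\frac{\mathrm{const}}{\lambda(1-\lambda)\omega^2}.$$
Therefore $\zeta''(\tau)^2d\tau^3$ is a nonzero constant multiple of the cubic differential
$$\varpi=\frac{d\lambda^3}{\lambda(\lambda-1)(\lambda-a)^3}.$$
This has simple poles at $0,1,\infty$. Hence, on the upper half-plane, every $\mathrm{SL}_2(\Z)$-translate of $\varpi$ is asymptotic at $i\infty$ to a nonzero multiple of $e^{2\pi i\tau}d\tau^3$.

A relation makes the two curves isogenous. So locally $\lambda'=\lambda(\gamma\tau)$, for an integer matrix $\gamma$ with coprime entries and determinant $n>0$. Let $(\gamma_3,\gamma_4)$ be its second row. For suitable branches, the relation says that $(\gamma_3\tau+\gamma_4)\zeta(\gamma\tau)-s\zeta(\tau)$ is a polynomial of degree at most one, for some $s\in\Q^*$. Differentiating twice gives
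$$n^2(\gamma_3\tau+\gamma_4)^{-3}\zeta''(\gamma\tau)=s\zeta''(\tau).$$
So $\gamma^*\varpi$ is a constant multiple of $\varpi$. Write $\gamma=\gamma'\,\mathrm{diag}(n,1)\,\gamma''$ with $\gamma',\gamma''\in\mathrm{SL}_2(\Z)$. The asymptotics at $i\infty$ force $n=1$. Thus $\lambda'$ is obtained from $\lambda$ by a homography permuting $0,1,\infty$. It fixes $a$, which is the only triple pole of $\varpi$.
\end{proof}

\subsection{The upper bounds}
Let $\mathcal S$ be the complex variety of the parameters $(a,A,b,\rho)$. In (i) only $\rho$ varies, in (ii) only $A,b,\rho$ vary, and in (iii) all four do. Its dimension is $d=1,3,4$ respectively.

It suffices to show that the data with $N>4d$ are not Zariski dense in $\mathcal S$. This is clear for (i). In the other cases, take a nonzero polynomial vanishing on these data, and multiply together its images under $b\mapsto\pm b$, $\rho\mapsto\rho^{\pm1}$. The result is a nonzero polynomial in $a,A,b^2,\kappa$. These are rational functions of $c,x_0,y_0,\cos\alpha$, and those which vary are algebraically independent.

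Suppose then that these data are dense. A class $\{t,\iota(t)\}$ accounts for at most four pairs of shots. So for each of the data there are solutions $t_1,\dots,t_{d+1}$ in distinct classes. Take the Zariski closure of the resulting points of $\mathcal S\times(\C^*)^{d+1}$, and let $Y$ be an irreducible component dominating $\mathcal S$. We view the $t_i$ as elements of $\C(Y)$, still in distinct classes. Call an element of $\C(Y)$ {\it fixed} if it is algebraic over $\C(a)$, and {\it moving} otherwise.

\medskip

{\tt Counting the moving caustics}. Form a graph whose vertices are the elements $f(t)$, for $t\in\C(Y)^*$. It has one edge for each class $\{t,\iota(t)\}$, joining $f(t)$ to $f(\rho t)$. The element $\rho$ has infinite order, and $f(t)=f(t')$ only for $t'=t^{\pm1}$. So each component is a two-sided or a one-sided infinite path. There is a loop, at the end of a one-sided path, exactly when $t^2$ is an odd power of $\rho$.

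Call a component {\it rigid} if it has a loop or a fixed vertex. The elements $t$ belonging to a rigid component are algebraic over $\C(\mathcal S)$. No component has two fixed vertices, or both a loop and a fixed vertex, because either would make $\rho$ algebraic over $\C(a,A,b)$. Consequently a set of $e\ge1$ edges in one component meets at least $e$ moving vertices, and at least $e+1$ if the component is not rigid.

Let $k$ be the number of non-rigid components containing one of our $d+1$ edges. Then $\dim Y\le d+k$. Our edges meet distinct moving vertices $\lambda_1,\dots,\lambda_n$, with
$$n\ge d+1+k>\dim Y.$$
On a Zariski dense subset of $Y$, all the $\lambda_j$ take values in $\PP_a\cap(0,a)$. Theorem \ref{T.RMM}, applied on a finite cover of an open subset of $Y$, gives a nontrivial relation
$$\sum_j\phi_j(P_a(\lambda_j))=0\quad\text{on some }E_{\lambda_i}.$$
If $\phi_j\ne0$, then $E_{\lambda_j}$ is isogenous to $E_{\lambda_i}$. So $\lambda_j$ and $\phi_j$ are defined over the algebraic closure $K_0$ of $\C(\lambda_i)$.

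\medskip

{\tt Excluding the relation}. In case (iii), $a$ is transcendental over $K_0$, since $\lambda_i$ is moving. The elements $a(a-1)(a-\lambda_j)$ with $\phi_j\ne0$ are independent modulo squares in $K_0(a)$. So there is an automorphism changing the sign of just one of the corresponding points $P_a(\lambda_j)$. The relation then shows that this point is torsion. Hence $a\in K_0$, a contradiction.

In cases (i) and (ii), $a>1$ is a real constant. By Lemma \ref{L.pair} at least two of the $\phi_j$ are nonzero. The corresponding functions $\lambda\ne\lambda'$ map $Y$ dominantly to a curve, which has infinitely many points with both coordinates in $\PP_a\cap(0,a)$. We apply Theorem \ref{T.RMM} and Lemma \ref{L.pair} to this curve. They show that $a$ is fixed by a nontrivial homography which permutes $0,1,\infty$ and takes $\lambda$ to $\lambda'$. As $a>1$, we must have $a=2$ and $(\lambda-1)(\lambda'-1)=1$. This equation has no solution in $(0,2)^2$. The upper bounds are proved.

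\subsection{Optimality}
In view of the upper bounds, it suffices to show that $N\ge4d$ on a dense set of data.

In case (i), the periodic directions from $p$ are dense, by \S\ref{SS.shots}. We can therefore choose two of them, $\theta$ and $\theta'$, with $\theta'-\theta$ as close as we wish to a given angle and with $\theta+\theta'\notin\pi\Z$. The symmetries then produce four distinct pairs.

In cases (ii) and (iii) we view $f$ and $g$ as functions of $\theta$. We may start from an interior point $p$ off the axes, so that $0<m<1<M<a$. Then $f-1$ has a simple real zero $\theta_*$. Discarding finitely many $\alpha$, we may assume that
$$g(\theta_*)\ne1,\qquad\sin2\alpha\,\sin(2\theta_*+2\alpha)\ne0.$$
Take a short open interval $I$ with endpoint $\theta_*$, on which $f<1$, $df/d\theta\ne0$ and $g\ne1$, and such that $f(I)\cap g(I)=\emptyset$. Distinct points of $I$ give distinct classes, each consisting of four pairs of shots.

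Consider the map from the $d$ varying parameters and $(\theta_1,\dots,\theta_d)\in I^d$ to $\R^{2d}$, with coordinates $r(a,f_i)$ and $r(a,g_i)$, where $f_i=f(\theta_i)$ and $g_i=g(\theta_i)$. We shall show that its differential at our data is invertible, for suitable distinct $\theta_i$. It then takes rational values at arbitrarily close points, and these give data with $N\ge4d$.

Put $V=-(\partial r/\partial a)/(\partial r/\partial\lambda)$. A vector in the kernel of the differential satisfies $df_i=V(f_i)\,da$ and $dg_i=V(g_i)\,da$. Differentiating \eqref{E.conic} gives
\begin{equation}\label{E.kernel}
\Phi(\theta_i)\,da=f_ig_i\,d\kappa+(f_i+g_i)\,d\kappa_1+d\kappa_2\qquad(1\le i\le d),
\end{equation}
where
$$\Phi=(2f-\kappa g-\kappa_1)V(f)+(2g-\kappa f-\kappa_1)V(g).$$

We claim that $\Phi$, $fg$, $f+g$, $1$ are linearly independent on $I$. The last three are independent. The function $V(g)$ is analytic at $\theta_*$, and $2f-\kappa g-\kappa_1=4b\sin2\alpha\sin(2\theta+2\alpha)$ does not vanish there. So a linear relation would extend $V$ analytically from $\lambda<1$ across $\lambda=1$. However, by \eqref{E.rot}, for $\lambda<1$ we have
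$$V=\frac{I_1}{\sqrt{a(a-1)(a-\lambda)}\,\big(I_1\,\partial_\lambda I_a-I_a\,\partial_\lambda I_1\big)}.$$
Here $I_a$ is analytic and positive at $\lambda=1$, while the complete integral satisfies $I_1\sim-\log(1-\lambda)$ and $\partial_\lambda I_1\sim1/(1-\lambda)$. So $V$ is asymptotic to a nonzero multiple of $(1-\lambda)\log(1-\lambda)$. This proves the claim.

In case (ii) we have $da=0$ from the start. In both cases, the claim lets us choose the $\theta_i$ so that \eqref{E.kernel} forces $da=d\kappa=d\kappa_1=d\kappa_2=0$. Since $b\sin2\alpha\ne0$, this gives $d\alpha=dA=db=0$. Then $df_i=0$ gives $d\theta_i=0$. So the differential is invertible, and the proof is complete. \qed

\section{Final remarks}\label{S.final}

{\tt The best constant}. We have not determined the maximum of $N(C,p,\alpha)$, and we expect it to be far below $10^{27}$. Nor have we determined the exceptional sets in Theorem \ref{T.generic}. If circles are allowed, the bound $16$ does fail for special data. Take $R^2=3/4$ and $\alpha=\pi/2$. The identities
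$$\cos^2\frac\pi5+\cos^2\frac{2\pi}5=\cos^2\frac\pi4+\cos^2\frac\pi3=\cos^2\frac\pi6+\cos^2\frac\pi2=\frac34$$
give $8+8+4=20$ pairs of perpendicular periodic shots. We do not know whether $16$ can be exceeded on a non-circular table.

\medskip

{\tt The other finiteness theorems}. The problem of two balls and a hole \cite[Thm. 1.5]{CZ} leads to linear relations between sections which need not be torsion. The corresponding caustics need not satisfy $\sum_vG_v(\lambda)=0$, so Step 2 above does not apply. We obtain no explicit bound for that problem, or for the boomerang shots of \cite[Thm. 1.6]{CZ}.

\end{document}
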